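\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\eps}{\varepsilon}

\title{Optimal rank gaps in two-sided matching markets\\ with correlated random preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a stable matching market, the difference in rank between a woman's best and worst stable husbands limits what she can gain by lying. Gimbert, Mathieu and Mauras proved that this gap has bounded expectation when the women's lists are noisy copies of one master list, whatever the men's lists are. Their bound is exponential in the amount of noise.

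We find the optimal bound. It is an explicit series, which is exact up to an additive logarithmic term when the noise is described by the reach of inversions, and exact up to a factor $1+o(1)$ in the exponent under the original hypotheses. In particular, the exponential dependence cannot be avoided for an individual woman. The average gap over the women, however, is only linear in the noise, and this requires no regularity assumption. For Gaussian noise of standard deviation $\sigma$, the previous bound was $\exp(\Theta(\sigma^2))$. We show that the worst case for one woman is $\exp((\sqrt2/3+o(1))\,\sigma\ln^{3/2}\sigma)$, and that the average gap is $O(\sigma\sqrt{\ln\sigma})$.
\end{abstract}

\section{Introduction}

In the stable matching problem, men and women rank one another, and we look for a matching in which no man and woman would both rather be with each other. Gale and Shapley \cite{GS} showed that men-proposing deferred acceptance always finds one. It gives every woman her worst stable husband. By misreporting her list she can obtain her best stable husband, but nobody better \cite{DGS}. The distance between these two men in her list therefore measures her incentive to manipulate.

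In real markets the set of stable matchings tends to be small, and Roth and Peranson \cite{RP} named correlation between lists as one cause. Gimbert, Mathieu and Mauras \cite{GMM} made this rigorous: if the women's lists are random perturbations of a master list, then each woman's expected gap is bounded independently of the size of the market. Their constant grows very quickly with the noise. We determine how much of that growth is real.

\subsection{Definitions and main theorems}

\emph{Markets.} The men are $m_1,\dots,m_M$, and $m_1\succ\dots\succ m_M$ is the \emph{master list}. The number of women, the sets of acceptable partners and the men's lists are arbitrary and fixed in advance. Each woman $w$ draws a strict order $\succ_w$ on her acceptable men, independently of the other women. We write $\gap(w)$ for the rank of her worst stable husband minus the rank of her best one, and set $\gap(w)=0$ if she has none.

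\emph{Random preferences.} As in \cite{GMM}, a distribution is \emph{regular} if
$\P[a_1\succ a_2\mid a_2\succ\dots\succ a_k]\le\P[a_1\succ a_2]$ for all acceptable $a_1,\dots,a_k$. A sequence $u=(u_k)_{k\ge1}$ of nonnegative reals \emph{bounds the odds} if
\[
\P[m_{i+k}\succ_w m_i]\le u_k\,\P[m_i\succ_w m_{i+k}]
\]
whenever $w$ finds both men acceptable. A woman has \emph{independent scores} if she sorts the men by increasing values of independent random variables, without ties. Theorem~1 of \cite{GMM} says that if the distributions are regular and $u$ bounds the odds, then a married woman has expected gap at most
\begin{equation}\label{eq:old}
\Big(1+2\exp\Big(\sum_{k\ge1}ku_k\Big)\Big)\sum_{k\ge1}k^2u_k .
\end{equation}
We first use a finer description of the noise.

\begin{definition}[Reach, profile]
If $m_i$ is acceptable to $w$, let $D_w(i)=\max\{j-i: m_j\succeq_w m_i\}$ be her \emph{reach} at $i$. A non-increasing sequence $q=(q_d)_{d\ge1}$ in $[0,1]$ is a \emph{profile} of the market if $\P[D_w(i)\ge d]\le q_d$ for all $w,i,d$. It is a \emph{conditional profile} if this remains true given any event of positive probability of the form $m_i\succ_w a_1\succ_w\dots\succ_w a_p$. Set
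\[
\Lambda(q)=\sum_{d\ge1}q_d,\qquad
\Phi(q)=\sum_{s\ge0}\Big(\prod_{d>s}\frac1{1-q_d}-1\Big).
\]
\end{definition}

The term $s=0$ shows that $\Lambda(q)\le\ln(1+\Phi(q))$. The two bounds below therefore differ only by a logarithmic term.

\begin{theorem}\label{thm:one}
Let $q$ be a non-increasing sequence in $[0,1]$.
\begin{enumerate}
\item[(a)] In any market with conditional profile $q$, every woman $w$ satisfies
\[\E[\gap(w)\mid w\text{ is married}]\le\Phi(q)+2\Lambda(q).\]
\item[(b)] The supremum of $\E[\gap(w)]$ over these markets is at least $\Phi(q)$. This holds even for balanced markets with complete lists and regular distributions.
\end{enumerate}
\end{theorem}

Now return to the hypotheses of \eqref{eq:old}. Let $G(u)$ be the supremum of $\E[\gap(w)\mid w\text{ is married}]$ over all markets with regular distributions in which $u$ bounds the odds. Put
\[
\Phi_u=\sum_{s\ge0}\Big(\prod_{k>s}(1+u_k)^{k-s}-1\Big).
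\]

\begin{theorem}\label{thm:odds}
For every $u$,
\[G(u)\le\Phi_u+2\sum_{k\ge1}k\ln(1+u_k)\le\Phi_u+2\ln(1+\Phi_u).\]
If $u$ is non-increasing, then $G(u)$ is finite if and only if $\sum k^2u_k$ is finite, and
\[G(u)=\Phi_u^{\,1+o(1)}\qquad\text{as }\Phi_u\to\infty,\text{ uniformly in }u.\]
\end{theorem}

The first upper bound never exceeds \eqref{eq:old}, because $e^x-1\le xe^x$ gives $\Phi_u\le\exp(\sum ku_k)\sum k^2u_k$. It can be exponentially smaller: if only $u_1$ is nonzero, then $\Phi_u=u_1$. The lower bound rules out a polynomial dependence on the noise. For example, if $u_k=1$ for $k\le\sigma$ and $u_k=0$ afterwards, then $G(u)=2^{(1/2+o(1))\sigma^2}$. We do not know whether $G(u)$ is always within a constant factor of $\Phi_u$.

Few women can have such large gaps at the same time.

\begin{theorem}\label{thm:avg}
In any market with profile $q$, regular or not,
\[
\E\sum_w\gap(w)\le5\Lambda(q)\cdot\E[\text{number of married women}].
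\]
If $u$ bounds the odds, then $\tilde q_d=\min\big(1,\sum_{k\ge d}\frac{u_k}{1+u_k}\big)$ is a profile, and $\Lambda(\tilde q)\le\sum ku_k$.

Both forms are optimal up to a constant factor. Given $q$, the coefficient $5\Lambda(q)$ cannot be lowered below $\Lambda(q)$. Given a non-increasing $u$, the coefficient $5\Lambda(\tilde q)$ cannot be lowered below $\Lambda(\tilde q)/8$.
\end{theorem}

The lower bounds above give different distributions to different women. But the series $\Phi$ also gives the right exponent in the two noisy examples of \cite{GMM}, where all women use one distribution. In both examples $w$ gives $m_j$ the score $j+\sigma\eta_{w,j}$, with i.i.d.\ noises $\eta_{w,j}$.
\begin{itemize}
\item \emph{Identical popularities.} Here $e^{\eta}$ is exponential with mean $1$. Equivalently, each woman draws the men without replacement, with probabilities proportional to the popularities $e^{-j/\sigma}$.
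\item \emph{Gaussian utilities.} Here $\eta$ is standard normal.
\end{itemize}

\begin{theorem}\label{thm:models}
As the integer $\sigma$ tends to infinity, the following hold in the worst case over market sizes and men's lists.
\[
\begin{array}{l|c|c|c}
&\text{bound \eqref{eq:old}}&\text{expected gap of one woman}&\text{average gap}\\\hline
\text{Popularities}&e^{\Theta(\sigma^2)}&\exp\big((\frac12+o(1))\,\sigma\ln^2\sigma\big)&O(\sigma\ln\sigma)\\[2pt]
\text{Gaussian}&e^{\Theta(\sigma^2)}&\exp\big((\frac{\sqrt2}3+o(1))\,\sigma\ln^{3/2}\sigma\big)&O(\sigma\sqrt{\ln\sigma})
\end{array}
\]
The middle column is both an upper and a lower bound.
\end{theorem}

Finally, suppose that $N$ men and $N$ women all have popularity preferences. Let $R_\M$ be the largest ratio between two popularities assigned by one man. It is shown in \cite{GMM} that each woman has polylogarithmically many stable husbands in expectation, provided that the women nearly agree on popularities and $R_\M$ is polylogarithmic. At the end of their Section~5, the authors conjecture that the condition on $R_\M$ is unnecessary. A variant of our construction disproves this.

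\begin{proposition}\label{prop:conj}
There are such markets in which all women use the same popularities, $R_\M=N^{12}$, and one woman has $\Omega(N/\ln N)$ stable husbands in expectation.
\end{proposition}

\subsection{Related work}

The closest work is \cite{GMM}, and we know of no earlier improvement of \eqref{eq:old}. Our proof of Theorem~\ref{thm:one}(a) follows its method of conditioning on deferred acceptance and looking for a prefix separator. We replace its estimate of the block size by an exact computation. That computation uses the known connection between random coverings of the integers and renewal processes; see Gallo, Garcia, Junior and Rodr\'iguez \cite{GGJR}. Our lower bounds for one woman use the rejection chains of Knuth, Motwani and Pittel \cite{KMP}, which also underlie the small-core theorems of \cite{IM,AKL}.

Holzman and Samet \cite{HS} bound the diameter of the set of stable matchings deterministically, in terms of the disagreement between lists. Theorem~\ref{thm:avg} is a stochastic counterpart. It depends on the expected reach of a single list, whereas the extreme disagreement among many random lists can grow with the market. When both sides have Mallows preferences, Hoffman, Levy and Mossel \cite{HLM} show that there are exponentially many stable matchings, and Wang \cite{Wang} shows that spouses have master ranks within $O(\log N)$ of each other.

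\section{The gap of one woman: Proof of Theorem~\ref{thm:one}}\label{sec:one}

Subsection~\ref{sub:prof} relates conditional profiles to regularity. Subsection~\ref{sub:renew} identifies $\Phi(q)$ as the mean distance to a separator. Subsection~\ref{sub:ladder} introduces the men's lists used in our lower bounds, and Subsection~\ref{sub:together} concludes.

We use the following classical facts \cite{GS,GSo}. Whatever the order of proposals, men-proposing deferred acceptance returns the stable matching $\mu_\M$ in which every woman has her worst stable husband. All stable matchings marry the same set of people.

\subsection{Conditional profiles}\label{sub:prof}

Part (b) of the next lemma, and the regularity in part (a), are from \cite{GMM}.

\begin{lemma}\label{lem:prof}
(a) Independent scores are regular, and for them every profile is conditional.

(b) If the distributions are regular and $u$ bounds the odds, then $q^u_d=1-\prod_{k\ge d}(1+u_k)^{-1}$ is a conditional profile.
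\end{lemma}

\begin{proof}
Let $F$ be the event $m_i\succ a_1\succ\dots\succ a_p$.

(a) Let $F'$ be the event that $m_i$ beats every man in a given set disjoint from $\{a_1,\dots,a_p\}$. Given the score of $m_i$, the events $F$ and $F'$ are independent, and their probabilities are non-increasing in that score. Chebyshev's association inequality gives $\P[F'\mid F]\ge\P[F']$. A singleton set gives regularity. The set of all other acceptable men of index at least $i+d$ gives the second claim.

(b) Given $F$, insert the remaining acceptable men $m_j$ with $j\ge i+d$ into the known ranking, one at a time. As long as $m_i$ is on top, regularity says that he beats $m_j$ with conditional probability at least $1/(1+u_{j-i})$.
\end{proof}

\subsection{The distance to a separator}\label{sub:renew}

For a sequence $Y=(Y_1,Y_2,\dots)$ in $\{0,1,\dots,\infty\}$, call $r\ge0$ \emph{open} if $Y_{r+d}<d$ for all $d\ge1$. Let $K(Y)$ be the least open $r$, or $\infty$ if there is none. It is non-decreasing in each coordinate.

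\begin{lemma}\label{lem:renew}
If the $Y_i$ are independent with $\P[Y_i\ge d]=q_d$, then $\E[K(Y)]=\Phi(q)$.
\end{lemma}

\begin{proof}
Let $\alpha_s=\prod_{d\le s}(1-q_d)$ and $\rho=\lim\alpha_s$. Each $r$ is open with probability $\rho$. If $\rho=0$, both sides are infinite, so assume $\rho>0$.

Two integers $r\le s$ are both open with probability $\alpha_{s-r}\rho$, and this event depends only on $Y_{r+1},Y_{r+2},\dots$. The event $K=r$ is the intersection of ``$r$ is open'' with an event depending on $Y_1,\dots,Y_r$. Hence $\P[K=r,\ s\text{ open}]=\P[K=r]\,\alpha_{s-r}$, and
\[\rho=\sum_{r\le s}\P[K=r]\,\alpha_{s-r}.\]
Put $f(z)=\sum_r\P[K=r]z^r$ and $\beta(z)=\sum_s(\alpha_s/\rho-1)z^s$. The identity reads $f(z)\big(1+(1-z)\beta(z)\big)=1$, so
\[
\sum_{s\ge0}\P[K>s]z^s=\frac{1-f(z)}{1-z}=\frac{\beta(z)}{1+(1-z)\beta(z)}.
\]
Let $z\uparrow1$. Then $\beta(z)\to\Phi(q)$, and $(1-z)\beta(z)\to0$ because $\alpha_s/\rho\to1$.
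\end{proof}

\subsection{Ladders}\label{sub:ladder}

\begin{definition}[Ladder]
A \emph{ladder} has men $m_1,\dots,m_N$, women $w_1,\dots,w_N$, complete lists and a distinguished index $n$. With repetitions deleted, the list of $m_j$ is
\[w_j\succ w_n\succ w_1\succ w_2\succ\dots\succ w_N.\]
Thus $\mu_\M$ marries $m_j$ to $w_j$. The \emph{chain} is the continuation of deferred acceptance in which $w_n$ rejects $m_n$ and every later proposer. Let $S$ be the set of $j$ such that $w_j$ rejects $m_j$ during the chain.
\end{definition}

The set $S$ contains $n$ and does not depend on the list of $w_n$. Every other woman is married throughout the chain.

\begin{lemma}\label{lem:ladder}
Woman $w_n$ has a stable husband whom she likes at least as much as every $m_j$ with $j\in S$. If she uses the master list, then $\gap(w_n)\ge n-\min S$.
\end{lemma}

\begin{proof}
Her proposers are exactly the men $m_j$ with $j\in S$. Let $m$ be her favourite among them, and let her declare everyone below $m$ unacceptable. Deferred acceptance then follows the chain until $m$ proposes to her, so she ends with $m$ or someone better. The result is also stable for her true list, since she prefers her husband to all the men she removed.
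\end{proof}

\begin{lemma}\label{lem:cut}
(a) Suppose that $t\ne n$ and that no man of index less than $t$ proposes to $w_t$. Then $t<n$, and the chain ends with $\{m_1,\dots,m_{t-1}\}$ married to $\{w_1,\dots,w_{t-1}\}$.

(b) Suppose that each $w_i$ prefers $m_1,\dots,m_{i-1}$ to $m_i$, and let $t\notin S$. Then (a) applies to $t$, and every $m_j$ with $j\in S$ and $j>t$ is rejected by all of $w_1,\dots,w_t$.
\end{lemma}

\begin{proof}
(a) Each of these $t-1$ men ends with a woman other than $w_n$ who precedes $w_t$ in his list. Every such woman has index less than $t$, and counting gives both claims.

(b) Since $w_t$ keeps $m_t$, the hypothesis of (a) holds. So $m_j$ ends with none of $w_j,w_n,w_1,\dots,w_t$, and these women form the beginning of his list.
\end{proof}

\subsection{Putting everything together}\label{sub:together}

\begin{proof}[Proof of Theorem~\ref{thm:one}(a)]
Run deferred acceptance in a fixed order. Condition on each woman's set of acceptable proposers and on her ranking of them. These rankings determine the run. So the lists remain independent, and each married woman's list is conditioned only on an event $\mu_\M(w)\succ_w a_1\succ_w\dots\succ_w a_p$. All probabilities below are conditional.

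Let $\mu_\M(w)=m_n$. Let $D_i$ be the reach at $i$ of the wife of $m_i$, with $D_i=0$ if $m_i$ is single or $i\le0$. Put $K=K(D_{n-1},D_{n-2},\dots)$ and $l=n-1-K$. The $D_i$ are independent and $\P[D_i\ge d]\le q_d$. Thus $\E K\le\Phi(q)$ by Lemma~\ref{lem:renew}. Moreover $l$ is independent of the list of $w$.

By the definition of $K$, we have $i+D_i\le l$ for all $i\le l$. Hence, in every stable matching, the women married in $\mu_\M$ to men of index at most $l$ again have husbands of index at most $l$. They use up all married men of those indices. So the best stable husband $m_b$ of $w$ has $b>l$.

The gap is the number of $y$ with $m_b\succeq_w m_y\succ_w m_n$. At most $K$ of them lie in $(l,n)$. At most $D_n$ exceed $n$, and $\E D_n\le\Lambda(q)$. Each remaining $y\le l$ satisfies $m_y\succ_w m_n$ and $D_w(y)\ge l+1-y$. Given $l$, this has probability at most $q_{l+1-y}$, by the conditional profile applied to $m_y\succ_w m_n\succ_w a_1\succ_w\dots\succ_w a_p$. Summing over $y$ gives at most $\Lambda(q)$.
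\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}(b)]
Take $Y$ as in Lemma~\ref{lem:renew} and a ladder with $N=n$. Woman $w_n$ uses the master list. For $i<n$, woman $w_i$ gives $m_i$ the score $i+Y_{n-i}+\frac12$, and gives every other $m_j$ the score $j$. By Lemma~\ref{lem:prof}(a), the distributions are regular and $q$ is a conditional profile.

Let $a=\min S$. Women $w_1,\dots,w_{a-1}$ keep their husbands, so $m_a$ is rejected by all of them. Thus $Y_{n-i}<a-i$ for every $i<a$. This says that $n-a$ is open for $(Y_1,\dots,Y_{n-1},0,0,\dots)$. By Lemma~\ref{lem:ladder},
\[\gap(w_n)\ge K(Y_1,\dots,Y_{n-1},0,0,\dots).\]
The right side increases to $K(Y)$ as $n\to\infty$, and monotone convergence finishes the proof.
\end{proof}

\begin{remark}
Regularity cannot be dropped from Theorem~\ref{thm:odds}. Take a ladder with $N=n+1$, and start all women from the master list. Let each $w_i$ with $i<n$ move one of $m_{i+1},m_{i+2}$, chosen by a fair coin, directly ahead of $m_i$. Then $(1,1,0,\dots)$ bounds the odds. By Lemma~\ref{lem:cut}(b) there can be no largest index outside $S$, so $\gap(w_n)=n-1$.
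\end{remark}

\section{Pairwise odds: Proof of Theorem~\ref{thm:odds}}\label{sec:odds}

Write
\[
\lambda_k=\ln(1+u_k),\qquad p_k=\frac{u_k}{1+u_k}=1-e^{-\lambda_k},\qquad T_s=\sum_{k>s}(k-s)\lambda_k .
\]
Then $\Phi:=\Phi_u=\Phi(q^u)=\sum_{s\ge0}(e^{T_s}-1)$ and $\Lambda(q^u)\le T_0\le\ln(1+\Phi)$. The upper bound follows from Theorem~\ref{thm:one}(a) and Lemma~\ref{lem:prof}(b).

From now on $u$ is non-increasing. The construction of Section~\ref{sec:one} is no longer available: a woman with a long reach may now prefer only one worse man to her husband, and the chain must find him. Subsection~\ref{sub:arcs} builds a ladder in which almost every man gets to try. Subsection~\ref{sub:red} selects a dominant scale in the series $\Phi$. The last two subsections show that the chain is unlikely to stop early, first when that scale is large and then when it is small.

\subsection{Ladders with random arcs}\label{sub:arcs}

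Fix integers $h\ge1$ and $0\le L\le R$, where $R=\infty$ is allowed. Independently for each pair $1\le i<j\le N$, with $k=j-i$, draw
\begin{itemize}
\item a \emph{short arc} $j\to i$ with probability $p_k$, if $L<k\le R$;
\item a \emph{long arc} $j\to i$ with probability $p_{k+h}$, if $k>R$.
\end{itemize}
Woman $w_n$ uses the master list. Any other $w_i$ gives $m_j$ the score $i-\frac j{N+1}$ if there is a short arc $j\to i$, the score $i-h-\frac j{N+1}$ if there is a long one, and the score $j$ otherwise.

These scores are independent, hence regular. Suppose that $w_i$ prefers $m_j$ to $m_x$ with $x<j$. Then the arc $j\to i$ is present, with $x\ge i$ if it is short and $x\ge i-h$ if it is long. Since $p$ is non-increasing, this has probability at most $p_{j-x}$. So $u$ bounds the odds. Also Lemma~\ref{lem:cut}(b) applies, and in particular $S\supseteq[n,N]$.

Call an index $x$ \emph{congested} if at least $h-1$ long arcs $j\to i$ have $j\ge x$ and $i\le x+h$.

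\begin{lemma}\label{lem:arcs}
(a) Every arc starting in $S$ ends in $S$.

(b) Every maximal interval of $S$, except possibly the last, has more than $L$ elements.

(c) If no index is congested and $t\notin S$, then no long arc goes from $S\cap(t,N]$ to $[1,t]$.
\end{lemma}

\begin{proof}
(a) If $j\in S$ and $t\notin S$ with $t<j$, then $w_t$ rejects $m_j$ and keeps $m_t$, by Lemma~\ref{lem:cut}(b). So there is no arc $j\to t$.

(b) Let $[a,b]$ be such an interval. Apply Lemma~\ref{lem:cut} at $b+1$, and at $a-1$ if $a>1$. The final husband of $w_a$ then has an index $j\in(a,b]$. She prefers him to $m_a$, so $j\to a$ is an arc and $b-a>L$.

(c) Suppose that $j\to i$ is such an arc. By (a), $i<t$. By Lemma~\ref{lem:cut}, $w_i$ rejects $m_j$ and ends with some $m_x$ with $x<t<j$. Her scores force $x<i-h$. Thus $m_x$ was rejected by $w_{x+1},\dots,w_{x+h}$. Each of these $h$ women ends either with a man joined to her by a long arc, or with a man of index less than $x$. Say that $f$ of them are of the second kind.

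Then at least $f$ of $w_1,\dots,w_{x-1}$ end with men of index at least $x$, and each is joined to her husband by an arc. Suppose that this arc is short for $w_y$. Then no man of index less than $y$ proposed to her. By Lemma~\ref{lem:cut}(a), she has the smallest index among these women. So at most one of their arcs is short. Altogether we have found $(h-f)+(f-1)$ long arcs showing that $x$ is congested.
\end{proof}

\subsection{A first bound and a dominant scale}\label{sub:red}

Take $L=0$ and $R=\infty$. By Lemma~\ref{lem:arcs}(a), $n-\min S>s$ whenever some arc goes from $[n,N]$ to $[1,n-s-1]$. As $n$ and $N-n$ grow, the probability of this tends to $1-e^{-T_s}$. By Lemma~\ref{lem:ladder},
\[G(u)\ge\Psi:=\sum_{s\ge0}(1-e^{-T_s}).\]
Since $\sum_sT_s=\sum_k\binom{k+1}2\lambda_k$, each of $\Psi$ and $\Phi$ is finite exactly when $\sum k^2u_k$ is. This proves the finiteness criterion.

Now let $\Phi$ be finite and large. Fix $\eps\le1/10$ with $1/\eps$ an integer. Asymptotic notation refers to $\Phi\to\infty$ with $\eps$ fixed, and is uniform in $u$. We will prove that $G(u)\ge\Phi^{1-10\eps}$, so we may assume $\Psi<\Phi^{1-\eps}$.

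The terms of $\Phi$ with $T_s\le1$ sum to at most $e\Psi\le\Phi/2$. The other terms form an initial segment of length at most $\Phi$. By comparison with the harmonic series, one of them satisfies $(s+1)e^{T_s}\ge\Phi/(2+2\ln\Phi)$. For this $s$ we also have $(s+1)(1-1/e)\le\Psi$. Hence
\begin{equation}\label{eq:s}
(s+1)e^{T_s}\ge\Phi^{1-o(1)},\qquad s+1\le2\Phi^{1-\eps}.
\end{equation}
Let $Q=\lceil2\Phi\rceil$. We have $\sum_{k>Q}k\lambda_k\le\frac2Q\sum_{r}T_r\le1$. So we may replace $u_k$ by $0$ for $k>Q$ and keep \eqref{eq:s}; the symbol $\Phi$ retains its original value. Set
\[
\ell=\ln(1+\Phi)\ge T_0,\quad n=3Q,\quad N=6Q,\quad h=\lceil20\ell\rceil+1,\quad Z=\lfloor\Phi^{1-9\eps}\rfloor .
\]
By Lemma~\ref{lem:ladder}, it suffices to choose $L$ and $R$ so that
\begin{equation}\label{eq:goal}
\P[\min S>n-Z]=o(1).
\end{equation}
For any choice, the number of long arcs with $j\ge x$ and $i\le x+h$ has mean at most $\sum_k(k+h+1)\lambda_{k+h}\le2\ell$. So $x$ is congested with probability at most $(2\ell)^{h-1}/(h-1)!\le e^{-20\ell}$. As $N=O(e^\ell)$, with probability $1-o(1)$ no index is congested.

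\subsection{The case $s\ge2h$}

Take $L=R=0$. Suppose that $\min S>n-Z$ and that no index is congested. The largest $t\notin S$ lies in $[n-Z,n)$, and by Lemma~\ref{lem:arcs}(c) no arc goes from $(t,N]$ to $[1,t]$. Let $c$ be the largest multiple of $s-h$ not exceeding $t$. Then no arc goes from $(c+s-h,N]$ to $[1,c]$. For a fixed $c$, this has probability
\[\exp\Big(-\sum_{k>s-h}(k-s+h)\lambda_{k+h}\Big)=e^{-T_s}.\]
There are at most $2Z/s+2$ possible values of $c$. Now \eqref{eq:s} gives \eqref{eq:goal}.

\subsection{The case $s<2h$}

Here \eqref{eq:s} gives $T_0\ge(1-o(1))\ell$. Let $\gamma=14/\eps^3$. By the pigeonhole principle there is $R\in\{h,\gamma h,\dots,\gamma^{1/\eps-1}h\}$ with $\sum_{R<k\le\gamma R}k\lambda_k\le\eps\ell$. Put
\[
B=\frac{7R}{\eps^2},\qquad \Gamma=\sum_{k\le R}\lambda_k,\qquad
L=\begin{cases}0&\text{if }\Gamma\ge\sqrt\ell,\\ \lfloor\ell^{1/4}\rfloor&\text{otherwise.}\end{cases}
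\]
Thus $B=O(\ell)$ and $L\Gamma\le\ell^{3/4}$. Let $\kappa_k=\lambda_k$ for $L<k\le R$ and $\kappa_k=0$ otherwise, and let $V=\sum k\kappa_k\le\ell$. Because $B+h\le\eps\gamma R$,
\[T_0-V-T_{B+h}\le L\Gamma+\sum_{k>R}\min(k,B+h)\lambda_k\le\ell^{3/4}+2\eps\ell .\]
Therefore
\begin{equation}\label{eq:split}
V+T_{B+h}\ge(1-3\eps)\ell .
\end{equation}
We will show that stopping the chain requires missing short arcs of total weight about $V$ and, at the same place, missing long arcs of total weight about $T_{B+h}$.

\paragraph{Patterns.}
A \emph{stretch} is a set $I\subseteq[1,N]$ of $B+R$ consecutive indices. For a \emph{pattern} $x\in\{0,1\}^I$, define its cost and its discordance by
\[
C(x)=\sum_{i<j\text{ in }I}\kappa_{j-i}(1-x_i)x_j,\qquad
\Delta(x)=\sum_{i<j\text{ in }I}\kappa_{j-i}|x_j-x_i| .
\]
We have $|x_j-x_i|=2(1-x_i)x_j+(x_i-x_j)$, and the last term telescopes for each fixed $j-i$. Hence
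\begin{equation}\label{eq:disc}
\Delta(x)\le2C(x)+V .
\end{equation}
A \emph{change} of $x$ is a pair $t,t+1$ with $x_t\ne x_{t+1}$. If $L=0$, all patterns are \emph{admissible}. If $L>0$, the admissible patterns are those with at most $\ell^{4/5}$ changes. Let $C^*(I)$ be the largest cost of an admissible pattern for which no short arc goes from a $1$ to a $0$. It depends only on the short arcs. The following lemma is proved in Appendix~\ref{app:patterns}.

\begin{lemma}\label{lem:patterns}
For every stretch $I$ and every real $c$, we have $\P[C^*(I)\ge c]\le e^{-(1-\eps)c+\eps\ell}$.
\end{lemma}

Call the outcome \emph{good} if no index is congested and $C^*(I)\le3\ell$ for every stretch. By a union bound, this has probability $1-o(1)$.

From now on $x$ is the indicator of $S$. If $L>0$, it has $O(\ell^{3/4})$ changes in any stretch, by Lemma~\ref{lem:arcs}(b). Together with Lemma~\ref{lem:arcs}(a), this shows that $C(x|_I)\le C^*(I)$ for either value of $L$.

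\paragraph{Locating the place where the chain stops.}
For $t\le N-R$, put
\[
A_t=\sum_k\kappa_k(x_{t+1}+\dots+x_{t+k}),\qquad g_t=\sum_k\kappa_k|x_{t+k}-x_t| .
\]
Call $t$ \emph{smooth} if $Rg_t\le\eps\ell$. For $d>L$, monotonicity gives $\sum_{k\ge d}\kappa_k\le R\kappa_d$. So a smooth $t$ satisfies
\begin{equation}\label{eq:smooth}
|A_t-Vx_t|\le\sum_{d=1}^R|x_{t+d}-x_t|\sum_{k\ge d}\kappa_k\le L\Gamma+Rg_t\le\tfrac32\eps\ell .
\end{equation}
In a good outcome, \eqref{eq:disc} shows that $g_t$ sums to at most $7\ell$ over any $B$ consecutive indices. So at most $7R/\eps=\eps B$ of them fail to be smooth.

Suppose that the outcome is good and $\min S>n-Z$. Then $n-Z-R$ is smooth and outside $S$. Let $t\in[n-Z-R,n)$ be the largest smooth index outside $S$. Among any $B$ consecutive indices in $(t,N-R]$, at least $(1-\eps)B$ are smooth, and these belong to $S$. We draw two conclusions.

First, pick a smooth $b\in S\cap(t,t+B]$ and let $I_t=(t,t+B+R]$. Then
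\[A_b-A_t=\sum_{t<i\le b}\sum_k\kappa_k(x_{i+k}-x_i)\le C(x|_{I_t}).\]
By \eqref{eq:smooth},
\begin{equation}\label{eq:short}
C^*(I_t)\ge V-3\eps\ell .
\end{equation}
Second, let $y_d=\sum_{k\ge\max(d,R+1)}\lambda_{k+h}$. This sequence is non-increasing and vanishes for $d>Q$. Splitting the indices above $t$ into groups of $B$, we get
\begin{equation}\label{eq:long}
\sum_{j\in S,\ j>t}y_{j-t}\ge(1-\eps)B\sum_{r\ge1}y_{rB}\ge(1-\eps)\sum_{d>B}y_d=(1-\eps)T_{B+h}.
\end{equation}
Yet by Lemma~\ref{lem:arcs}(c), no long arc goes from $S\cap(t,N]$ to $[1,t]$.

\paragraph{The probability of stopping at a given place.}
Fix $t\in[n-Z-R,n)$ and condition on the short arcs. The long arcs starting at $j$ affect only scores of $m_j$ for women other than $w_j$. So we may reveal them at the moment when $w_j$ rejects $m_j$. For $j>t$, the conditional probability that none ends in $[1,t]$ is $e^{-y_{j-t}}$. Hence the product, over the indices $j>t$ revealed so far, of
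\[e^{y_{j-t}}\cdot\mathbf 1[\text{no long arc goes from $j$ to }[1,t]]\]
is a martingale with mean $1$. Apply Markov's inequality to its final value. The probability that $\sum_{j\in S,\,j>t}y_{j-t}\ge(1-\eps)T_{B+h}$ and no such arc is found is at most $e^{-(1-\eps)T_{B+h}}$.

Event \eqref{eq:short} depends only on the short arcs. By Lemma~\ref{lem:patterns} and \eqref{eq:split}, the two conclusions hold together at $t$ with probability at most
\[\exp\big(-(1-\eps)(V-3\eps\ell+T_{B+h})+\eps\ell\big)\le e^{-(1-8\eps)\ell}.\]
There are $Z+R$ values of $t$, so \eqref{eq:goal} follows. Since $\eps$ can be taken arbitrarily small, Theorem~\ref{thm:odds} is proved.\qed

\section{The average woman: Proof of Theorem~\ref{thm:avg}}

We compare each woman's best stable husband with her first proposer. The first proposer is chosen before her list is consulted, which is why regularity is not needed.

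\subsection{The upper bound}

Run deferred acceptance in rounds. In round $r$, man $m_r$ enters, and proposals continue until a single woman accepts one or a man exhausts his list. For a married woman $w$, let $a(w)$ be the index of her first acceptable proposer and $b(w)$ the index of her best stable husband. Whether she marries, and the value of $a(w)$, are determined by the other women's lists. All sums below are over married women.

Consider the sum of the indices of the married men. If round $r$ ends with the first marriage of $w$, this sum grows by $r\ge a(w)$. Otherwise it grows by $r-j\ge0$, where $m_j$ is the man who exhausts his list. All stable matchings marry the same men, so $\sum b(w)\ge\sum a(w)$.

Put $\delta(w)=(a(w)-b(w))^+$. Since $m_{b(w)}\succeq_w m_{a(w)}$, we obtain
\begin{equation}\label{eq:flow}
\sum_w\delta(w)\le\sum_w(b(w)-a(w))^+\le\sum_wD_w(a(w)).
\end{equation}
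Fix $w$ and write $a,b,\delta$ for her values. Her gap is at most the number of $y$ with $m_b\succeq_w m_y\succ_w m_a$. At most $D_w(a)$ of these exceed $a$, and at most $2\delta$ lie in $[a-2\delta,a)$. Any other one is $y=a-k$ with $k>2\delta$, and then $D_w(y)\ge b-y\ge k-\delta>k/2$. So
\[
\gap(w)\le D_w(a)+2\delta+\#\{k\ge1: m_{a-k}\text{ is acceptable and }D_w(a-k)\ge k/2\}.
\]
Given $a$, the first term has mean at most $\Lambda(q)$, and the last has mean at most $\sum_kq_{\lceil k/2\rceil}=2\Lambda(q)$. Summing over $w$ and using \eqref{eq:flow} gives the coefficient $(1+2+2)\Lambda(q)$. The sequence $\tilde q$ is a profile by a union bound.

\subsection{The lower bounds}

Take $N$ men and $N$ women, and give $m_j$ the list $w_j\succ w_1\succ\dots\succ w_N$. Each $w_i$ uses the master list, except that she may move up one man of index greater than $i$. Her worst stable husband is $m_i$.

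Let $w_1,w_2,\dots$ pick their favourite remaining man in turn. One of $m_1,\dots,m_i$ remains at turn $i$, so $w_i$ likes her pick at least as much as $m_i$. The resulting matching is stable: the only women whom $m_j$ can prefer to his wife are $w_j$ and women who passed him over. Note also that a man of index greater than $i$ is still available at turn $i$, unless an earlier woman moved him up.

Given $q$, let $w_i$ (for $i<N$) move $m_{i+1}$ up by $\min(Y_i,i)$ places, with $Y$ as in Lemma~\ref{lem:renew}. Then $q$ is a profile and $\gap(w_i)\ge\min(Y_i,i)$. The average of $\E\min(Y_i,i)$ tends to $\Lambda(q)$ as $N\to\infty$.

Given a non-increasing $u$, we may assume by monotone convergence that it has finite support. Define $p'_k$ by $\sum_{k\ge d}p'_k=\min(\frac12,\sum_{k\ge d}p_{2k-1})$, so that $0\le p'_k\le p_{2k-1}$. Each $w_i$ selects at most one $k$, with probabilities $p'_k$, and moves $m_{i+k}$ directly ahead of $m_{i-k+1}$ if both men exist. Then $u$ bounds the odds. Given her choice, $m_{i+k}$ is available with probability at least $\frac12$, and in that case her gap is at least $k$. As $N\to\infty$, the expected average gap is therefore at least
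\[\frac12\sum_kkp'_k-o(1)\ge\frac14\sum_d\tilde q_{2d-1}-o(1)\ge\frac{\Lambda(\tilde q)}8-o(1).\]
This completes the proof of Theorem~\ref{thm:avg}.\qed

\section{Identical distributions: Proofs of Theorem~\ref{thm:models} and Proposition~\ref{prop:conj}}

The upper bounds in Theorem~\ref{thm:models} follow from Theorems~\ref{thm:one} and~\ref{thm:avg} by a calculation given in Appendix~\ref{app:models}. For the lower bounds we use a ladder again. We show that the chain can stop only if many women each reject many men.

\subsection{Lower bounds in the two models}

Let $Z$ be an integer to be chosen, and put $n=Z+\sigma^2$, $N=n+\sigma$ and $\theta=\lceil\sigma/\ln\sigma\rceil$. For i.i.d.\ noises, let $\pi(c)=\P[\eta_0<c+\min(\eta_1,\dots,\eta_\theta)]$.

\begin{lemma}\label{lem:windows}
For every integer $2\le c^*\le\sigma$,
\[\P[\min S>n-Z]\le o(1)+(Z+\sigma)\prod_{c=2}^{c^*}2^\sigma\pi(c)^{\sigma-\theta}.\]
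\end{lemma}

\begin{proof}
Let $i\notin S$. A man with index in $S$ who never proposes to $w_i$ ends with some $w_y$, where $y\in S$, $y<i$ and $y\ne n$. Counting gives two facts.
\begin{enumerate}
\item[(i)] For $t\ge i$, woman $w_i$ rejects at least $|S\cap[i,t]|$ men of index at most $t$.
\item[(ii)] If $i>n$, she rejects at least one man of index less than $i$.
\end{enumerate}
For each $i>n$, draw in advance the noise that $w_i$ gives to $m_i$ and the noise that she will give to her first proposer of smaller index. By (ii), $i\notin S$ forces the first noise to be the smaller one. These events are independent and have probability $\frac12$. So $|S\cap(n,N]|\ge\theta$ with probability $1-o(1)$.

In that case, let $t\le N$ be least with $|S\cap(t-\sigma,t]|\ge\theta$. If $\min S>n-Z$, there are at most $Z+\sigma$ possible values of $t$. By minimality, each window $(t-c\sigma,t-(c-1)\sigma]$ with $2\le c\le c^*$ contains at least $\sigma-\theta$ indices $i\notin S$. By (i), each such $w_i$ prefers $m_i$ to her first $\theta$ other proposers of index at most $t$.

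Now fix $t$. For each $w_i$, draw in advance her noise for $m_i$ and the $\theta$ noises that she will give to those proposers. If $i$ is in window $c$, the preceding event forces the first noise to be less than $c$ plus the minimum of the others. These events are independent and have probability $\pi(c)$. A union bound over $t$, and over a subset of each window, proves the lemma.
\end{proof}

For popularities, $\pi(c)=1/(1+\theta e^{-c})\le e^{c}/\theta$. With $c^*=\lfloor\ln\theta\rfloor$, the product in the lemma is at most $\exp(-(\frac12-o(1))\sigma\ln^2\sigma)$.

For Gaussian noise, fix $0<\eps<1$, and let $b=(1-\eps)\sqrt{2\ln\sigma}$ and $c^*=\lfloor b\rfloor$. For $2\le c\le b$ and large $\sigma$,
\[
\pi(c)\le\P[\eta<c-b]+\P[\eta>-b]^\theta\le\tfrac12e^{-(b-c)^2/2}+\exp\big(-\sigma^{1-(1-\eps)^2-o(1)}\big)\le e^{-(b-c)^2/2}.
\]
The product is then at most $\exp(-(1-o(1))\sigma b^3/6)$, and $b^3/6=(1-\eps)^3\frac{\sqrt2}3\ln^{3/2}\sigma$.

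In both cases, take $Z$ to be the reciprocal of the bound on the product, divided by $4$ and rounded down. Then $a=\min S\le n-Z$ with probability at least $\frac12$. The list of $w_n$ is independent of $S$. For $a<y<n$ she ranks $m_a\succ m_y\succ m_n$ with probability at least $\frac16$, since increasing noises suffice. Lemma~\ref{lem:ladder} gives $\E[\gap(w_n)]\ge(Z-1)/12$. Letting $\eps\to0$ proves the lower bounds.\qed

\subsection{Many stable husbands}

We use the following theorem of \cite{KMP}. In a balanced market with complete lists, start from $\mu_\M$, let $w$ reject her husband and all later proposers, and continue until some man exhausts his list. Then every proposer whom she prefers to all earlier ones is a stable husband of hers.

\begin{proof}[Proof of Proposition~\ref{prop:conj}]
Split $[1,N]$ into consecutive groups of size $\sigma=\lceil5\ln N\rceil$, the last one possibly smaller. All women give popularity $2^{-g}$ to the men of group $g$. A man $m_j$ of group $g$ gives popularity $1$ to $w_j$, popularity $N^{-4}$ to $w_N$ (if $j\ne N$), popularity $N^{-8}$ to the women of group $g-1$, and popularity $N^{-12}$ to the rest. With probability at least $1-1/N$, every man's list respects these four levels. Condition on such lists.

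Let $w_N$ reject everyone. A displaced man of group $g>1$ is rejected by $w_N$ and then tries the women of group $g-1$. None of them has made a comparison yet, so each independently prefers him to her husband with probability $\frac13$. They all refuse with probability $(2/3)^\sigma\le N^{-2}$. So with probability at least $1-1/N$, the first proposers to $w_N$ are one man from each group, from the last group to the first. This sequence is independent of her list. The popularities double along it, so each of these men beats all earlier ones with probability at least $\frac12$.
\end{proof}

\appendix

\section{Counting patterns: Proof of Lemma~\ref{lem:patterns}}\label{app:patterns}

For a fixed pattern $x$, the probability that no short arc goes from a $1$ to a $0$ is $e^{-C(x)}$. Hence
\[\P[C^*(I)\ge c]\le e^{-(1-\eps)c}\sum_{x\text{ admissible}}e^{-\eps C(x)},\]
and it suffices to bound the sum by $e^{\eps\ell}$. If $L>0$, it has at most $2(B+R)^{\ell^{4/5}}=e^{o(\ell)}$ terms, each at most $1$.

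If $L=0$, then $\kappa$ is non-increasing and $\sum\kappa_k=\Gamma\ge\sqrt\ell$. Consider a change at $t,t+1$. The stretch has at least $R$ further indices on one side of it; by symmetry of $\Delta$, say on the right. For $1\le k\le R$, the value $x_{t+k}$ differs from $x_t$ or from $x_{t+1}$. This gives a discordant pair of weight at least $\kappa_k$. So the discordant pairs touching the change have total weight at least $\Gamma$.

Each pair touches at most four changes. By \eqref{eq:disc}, a pattern with $\nu$ changes therefore satisfies $\nu\sqrt\ell\le4\Delta(x)\le8C(x)+4\ell$. A pattern is determined by its first value and its changes, so for large $\ell$,
\[
\sum_xe^{-\eps C(x)}\le2e^{\eps\ell/2}\big(1+e^{-\eps\sqrt\ell/8}\big)^{B+R}\le e^{\eps\ell}.
\]
This proves the lemma.\qed

\section{Upper bounds in Theorem~\ref{thm:models}}\label{app:models}

By Lemma~\ref{lem:prof}(a), $q_d=\P[\exists k\ge d:\ k+\sigma\eta_k<\sigma\eta_0]$ is a conditional profile. Put $\tau_d=-\ln(1-q_d)$. From $e^x-1\le xe^x$ we get
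\begin{equation}\label{eq:tau}
\Phi(q)\le\exp\Big(\sum_d\tau_d\Big)\sum_dd\,\tau_d .
\end{equation}

\paragraph{Popularities.}
Here $1-q_d=(1+\sum_{k\ge d}e^{-k/\sigma})^{-1}$. So $\tau_d\le\ln(1+2\sigma e^{-d/\sigma})$ and $q_d\le\min(1,2\sigma e^{-d/\sigma})$. Splitting the sums at $d=\sigma\ln(2\sigma)$ gives
\[
\sum\tau_d\le\tfrac12\sigma\ln^2\sigma+O(\sigma\ln\sigma),\qquad\sum d\,\tau_d\le\sigma^{O(1)},\qquad\Lambda(q)=O(\sigma\ln\sigma).
\]

\paragraph{Gaussian utilities.}
Let $b=\sqrt{2\ln\sigma}$. For large $\sigma$,
\[
\sum_{j\ge0}\P[j/\sigma+\eta\le-b]\le\tfrac12e^{-b^2/2}(1+\sigma/b)\le\tfrac12 .
\]
So with probability at least $\frac12$, all scores $k+\sigma\eta_k$ with $k\ge d$ exceed $d-\sigma b$. It follows that $1-q_d\ge\frac12\P[\eta<d/\sigma-b]$. Since $\P[\eta<-y]\ge e^{-y^2/2-y-2}$ for $y\ge0$,
\[\tau_d\le\tfrac12\big((b-d/\sigma)^+\big)^2+O(b).\]
For $d>3b\sigma$ we use instead $q_d\le\sum_{k\ge d}e^{-k^2/(4\sigma^2)}$, which gives $\sum_{d>3b\sigma}d\,\tau_d=o(1)$. Therefore
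\[
\sum\tau_d\le\frac{\sigma b^3}6+O(\sigma b^2)=\Big(\frac{\sqrt2}3+o(1)\Big)\sigma\ln^{3/2}\sigma,\qquad
\sum d\,\tau_d\le\sigma^{O(1)},\qquad\Lambda(q)=O(\sigma b).
\]

In both models, \eqref{eq:tau} and Theorem~\ref{thm:one}(a) give the bound for one woman, and Theorem~\ref{thm:avg} gives the bound on the average.\qed

\end{document}
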